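\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\Homeo}{\operatorname{Homeo}}

\title[Cantor actions and universal words]{Malnormal subgroups, Cantor actions
and universal words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A word is universal for a group if every element of the group is one of its
values. We prove that a finitely generated subgroup $H$ of a free group $F$ is
malnormal if and only if every action of $H$ on the Cantor set with a free
orbit extends to $F$. From this and Lyndon's Identity Theorem we deduce that a
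word is universal for the homeomorphism group of the Cantor set if and only if
it is not a proper power.
\end{abstract}

\maketitle

\section{Introduction}
\noindent An element $w$ of a free group $F$ is \emph{universal} for a group
$G$ if, for every $g\in G$, some homomorphism $F\to G$ sends $w$ to $g$. In
other words, the equation $w(x_1,\ldots,x_r)=g$ can always be solved in $G$.
The first example is due to O.~Ore~\cite{Ore}, who showed that every
permutation of an infinite set is a commutator. The general problem of deciding
which words are universal for a given group of transformations was raised by
J.~Mycielski; see~\cite{Myc77} for background.

A proper power can be universal only if the group has the corresponding roots.
(We count the trivial word as a proper power.) D.~Silberger~\cite{Sil} asked
whether this is the only obstruction in an infinite symmetric group. The answer
was found in~\cite{Myc87}, \cite{Lyn90} and~\cite{DM}.

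\begin{theorem}[Lyndon, Dougherty--Mycielski]\label{symmetric}
A word is universal for the symmetric group of an infinite set if and only if
it is not a proper power.
\end{theorem}

Less is known when the permutations must preserve some structure. Adeleke and
Holland~\cite{AH} proved that every non-trivial word is universal for the
order-automorphisms of the line, and Droste and Truss~\cite{DT} treated certain
classes of words in the automorphism group of the random graph. For compact
spaces, the closest results concern commutators. Anderson~\cite{And} proved
that the homeomorphism group of the Cantor set $\Can$ is simple, and so
generated by commutators. Tsuboi~\cite{Tsu} proved that $[x,y]$ is universal
for the identity component of the homeomorphism group of a sphere, and for the
homeomorphism groups of the Menger compacta.

We settle the problem for $\Homeo(\Can)$, or equivalently for the automorphism
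group of the countable atomless Boolean algebra. As far as we know, this case
has remained open. A solution in a symmetric group can be assembled one point
at a time, but nothing in such a construction makes it continuous. We start
instead from the action of $F$ on its own boundary, and alter that action on
infinitely many disjoint sets whose diameters tend to zero.

This works for systems of equations as well as for a single one. To solve a
system $w_j(x_1,\ldots,x_r)=g_j$ in $\Homeo(\Can)$, where the $w_j$ are a basis
of a subgroup $H$, is to extend an action of $H$ to an action of $F$ on the
same space. Recall that $H$ is \emph{malnormal} if $H\cap gHg^{-1}=1$ for all
$g\in F-H$.

\begin{letterthm}[Theorem~\ref{extension} and
proposition~\ref{converse}]\label{A}
A finitely generated subgroup $H$ of a free group $F$ is malnormal if and only
if every action of $H$ on the Cantor set that has a free orbit extends to an
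action of $F$.
\end{letterthm}

Some hypothesis on the action is needed. For instance, the subgroup
$\langle a,\,bab^{-1}cac^{-1}\rangle$ of the free group on $a,b,c$ is
malnormal, but in any action of the ambient group the second generator acts
trivially as soon as the first does.

When $H$ is cyclic, the only actions left out by the proof of theorem~\ref{A}
are those generated by a homeomorphism of finite order. We deal with these
using Lyndon's work on one-relator groups~\cite{Lyn50}, and obtain the exact
analogue of theorem~\ref{symmetric}.

\begin{letterthm}[Theorem~\ref{universal}]\label{B}
A word is universal for the homeomorphism group of the Cantor set if and only
if it is not a proper power.
\end{letterthm}

Several ingredients have a history. Infinite products of homeomorphisms with
shrinking supports go back to~\cite{And}, and dynamics with an attracting and a
repelling point are used to produce commutators in~\cite{Tsu}. Correcting each
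error on an edge that has not yet been used, at the price of new errors further
out, is in the spirit of~\cite{Lyn90}.

The plan of the paper is as follows. In section~\ref{sec:malnormal} we extend
actions of malnormal subgroups. In section~\ref{sec:words} we treat
homeomorphisms of finite order and prove theorem~\ref{B}. In
section~\ref{sec:arbitrary} we show that malnormality is necessary, and discuss
the subgroups from which all actions extend.

\section{Malnormal subgroups}\label{sec:malnormal}
\noindent All actions on spaces are left actions by homeomorphisms. By
Brouwer's characterization, a non-empty compact metrizable space that is
totally disconnected and has no isolated points is a Cantor set. This applies
in particular to every non-empty clopen subset of $\Can$. A homeomorphism is
\emph{supported in} a set if it fixes every point outside that set.

Every finitely generated subgroup of a free group lies in a free factor of
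finite rank. Free factors are malnormal, and their actions always extend. We
may therefore add or remove unused generators at will. We assume from now on
that $F$ has a finite basis $S$, and that the subgroup or word under discussion
omits some letter of $S$.

Throughout this section, $H$ is a non-trivial, finitely generated, malnormal
subgroup of $F$.

\subsection{Sheets and shadows}
Let $T$ be the Cayley tree of $F$ with respect to $S$. The group $F$ acts
freely on $T$, and acts on the Cantor set $\partial T$. Let $Y_0$ be the
minimal $H$-invariant subtree. It is an infinite proper subtree of $T$, and the
graph $H\backslash Y_0$ is finite. We call the translates $gY_0$, for $g\in F$,
\emph{sheets}. The following lemma is standard (cf.~\cite{Sta}).

\begin{lemma}\label{overlap}
There is an integer $\kappa\ge1$ such that no two distinct sheets share a
segment of length $\kappa$. The stabilizer of $Y_0$ is $H$, and $H$ permutes
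the other sheets freely. Each vertex lies in only finitely many sheets.
\end{lemma}
\begin{proof}
Let $H\backslash Y_0$ have $n$ vertices and put $\kappa=n^2$. Suppose that
$Y_0\cap gY_0$ has more than $\kappa$ vertices. Then it contains distinct
vertices $x,y$ with $y=hx$ and $g^{-1}y=h'g^{-1}x$ for some $h,h'\in H$. As the
action is free, $1\neq h=gh'g^{-1}$, and so $g\in H$. This proves the first
assertion and identifies the stabilizer of $Y_0$. For $g\notin H$, the
stabilizer of $gY_0$ in $H$ is $H\cap gHg^{-1}=1$. Finally,
$gY_0\mapsto Hg^{-1}x$ is an injection from the set of sheets containing a
vertex $x$ to the vertex set of $H\backslash Y_0$.
\end{proof}

\begin{definition}
Let $Y$ be a sheet, let $x$ be a vertex of $T$, and let $L,M\ge1$ be integers.
\begin{enumerate}
\item The \emph{shadow} $B_M(Y,x)$ is the set of $\xi\in\partial T$ such that
the ray $[x,\xi)$ has a segment of length $M$ in $Y$.
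\item The sheet $Y$ is \emph{$L$-visible} from $x$ if no sheet contains a
segment of length greater than $L$ of the shortest path from $x$ to $Y$.
\end{enumerate}
\end{definition}

A ray from $x$ that meets $Y$ enters it at the vertex $p\in Y$ nearest to $x$,
and does not return after leaving. So $B_M(Y,x)=B_M(Y,p)$, and this is a clopen
set containing $\partial Y$. Both notions change little when $x$ is moved. If
$d(x,y)\le r$ then
\begin{equation}\label{move}
B_{M+r}(Y,y)\subset B_M(Y,x),
\end{equation}
and a sheet that is $L$-visible from $y$ is $(L+r)$-visible from $x$.

A family of subsets of $\partial T$ is \emph{null} if, for each
$\varepsilon>0$, only finitely many of its members have diameter greater than
$\varepsilon$ in some fixed compatible metric.

\begin{lemma}\label{disjoint}
Fix a vertex $x$ and suppose that $M\ge L+\kappa$. As $Y$ ranges over the
sheets that are $L$-visible from $x$, the shadows $B_M(Y,x)$ are pairwise
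disjoint and form a null family.
\end{lemma}
\begin{proof}
Suppose that $\xi$ lies in the shadows of two such sheets $Y$ and $Y'$. The ray
$[x,\xi)$ contains segments $I\subset Y$ and $I'\subset Y'$ of length $M$,
beginning at the vertices $p\in Y$ and $p'\in Y'$ nearest to $x$. We may assume
that $d(x,p)\le d(x,p')$. Since $Y'$ is $L$-visible, $I\cap[x,p']$ has length
at most $L$. The rest of $I$ has length at least $\kappa$ and is contained in
$I'$. Hence $Y=Y'$.

The shadow of $Y$ consists of endpoints of rays through $p$, so its diameter
tends to zero as $d(x,Y)\to\infty$. Only finitely many sheets meet any given
ball, so the family is null.
\end{proof}

Suppose that $(B_i)$ is a null family of disjoint clopen sets, and that $f_i$
is a homeomorphism supported in $B_i$. Write $\prod_if_i$ for the bijection
that agrees with $f_i$ on $B_i$ and fixes all other points. It is a uniform
limit of finite products, and so it is a homeomorphism. Two such products over
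the same family are composed factor by factor.

\subsection{Labellings}
We shall describe actions by comparing them with the standard action on
$\partial T$. An element of $F$ and the homeomorphism of $\partial T$ that it
induces are denoted by the same letter.

\begin{definition}
A \emph{labelling} of a subtree $Y\subset T$ assigns to each oriented edge $e$
of $Y$ an element $\alpha(e)\in\Homeo(\partial T)$, in such a way that
reversing an edge inverts its label. If $Y$ is invariant under a subgroup
$K\subset F$, then $\alpha$ is \emph{$K$-equivariant} if
$\alpha(ke)=k\alpha(e)k^{-1}$ for all $k\in K$.
\end{definition}

Write $\alpha[x,y]$ for the product, from left to right, of the labels on the
path from $x$ to $y$. Then $\alpha[x,y]\alpha[y,z]=\alpha[x,z]$. Fix a base
vertex $o\in Y_0$. If $o\in Y$ and $\alpha$ is $K$-equivariant, then
\[
\rho_\alpha(k)=\alpha[o,ko]\,k
\]
defines an action of $K$ on $\partial T$, because
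$\rho_\alpha(k)\rho_\alpha(k')=\alpha[o,ko]\,\alpha[ko,kk'o]\,kk'$.

Our first step is to conjugate a given action of $H$ until it differs from the
standard one only very near $\partial Y_0$.

\begin{proposition}\label{graft}
For each $M\ge1$ there is a finite set $\Phi\subset H-\{1\}$ with the following
property. Let $\rho$ be an action of $H$ on $\Can$ in which some point is moved
by every element of $\Phi$. Then $\rho$ is topologically conjugate to
$\rho_\beta$ for an $H$-equivariant labelling $\beta$ of $Y_0$ such that
$\beta(e)$ is supported in $B_M(Y_0,x)$ whenever $x$ is an endpoint of $e$.
\end{proposition}
\begin{proof}
Lift a maximal tree of $H\backslash Y_0$ to a subtree $V\subset Y_0$ containing
$o$. Lift the remaining edges to oriented edges $e_1,\ldots,e_k$ beginning in
$V$. Then $e_j$ ends in $h_jV$, where $h_1,\ldots,h_k$ is a basis of $H$. Let
$B$ be the intersection of the shadows $B_M(Y_0,x)$ over all endpoints $x$ of
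the $e_j$. It is a clopen neighbourhood of $\partial Y_0$.

Let $D$ be the set of $\xi\in\partial T-\partial Y_0$ whose nearest vertex in
$Y_0$ belongs to $V$. It is non-empty and clopen in $\partial T$, and the
translates $hD$, for $h\in H$, partition $\partial T-\partial Y_0$. By
compactness, $\partial T-B\subset E_0D$ for some finite $E_0\subset H$. Put
\[
E=E_0\cup h_1^{-1}E_0\cup\ldots\cup h_k^{-1}E_0,\qquad \Phi=E^{-1}E-\{1\}.
\]

If $z\in\Can$ is moved by every element of $\Phi$, then the points $\rho(h)z$
with $h\in E$ are distinct. Choose a clopen neighbourhood $U$ of $z$ so small
that the sets $\rho(h)U$ with $h\in E$ are disjoint and do not cover $\Can$.
Take any homeomorphism $\theta:D\to U$, and extend it to $ED$ by
$\theta(h\xi)=\rho(h)\theta(\xi)$. The complements of $ED$ and of its image are
both Cantor sets, so $\theta$ extends further to a homeomorphism
$\partial T\to\Can$.

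Let $\tau_j=\theta^{-1}\rho(h_j)\theta h_j^{-1}$. For $h\in E_0$ and $\xi\in D$
we have
\[
\tau_j(h\xi)=\theta^{-1}\rho(h_j)\rho(h_j^{-1}h)\theta(\xi)=h\xi,
\]
so $\tau_j$ is supported in $B$. Define $\beta(he_j)=h\tau_jh^{-1}$ for
$h\in H$, and label the edges of the translates $hV$ trivially. This labelling
has the required supports, and
$\rho_\beta(h_j)=\tau_jh_j=\theta^{-1}\rho(h_j)\theta$.
\end{proof}

\subsection{Extending actions}
We would like to place a copy of $\beta$ on every sheet. Since sheets overlap,
each copy would disturb its neighbours. We therefore first spread $\beta$ over
the whole tree, in such a way that on every other sheet it becomes a
coboundary.

\begin{proposition}\label{spread}
Let $M\ge1$, and let $\beta$ be an $H$-equivariant labelling of $Y_0$ such that
$\beta(e)$ is supported in $B_{M+\kappa}(Y_0,x)$ whenever $x$ is an endpoint of
$e$. Then $\beta$ extends to an $H$-equivariant labelling $\gamma$ of $T$, and
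there are homeomorphisms $u_Y(x)$ of $\partial T$, one for each sheet
$Y\neq Y_0$ and each vertex $x\in Y$, with the following properties.
\begin{enumerate}
\item If $e$ is an edge of $Y$ from $x$ to $y$, then
$\gamma(e)=u_Y(x)^{-1}u_Y(y)$.
\item For all $h\in H$ we have $u_{hY}(hx)=h\,u_Y(x)\,h^{-1}$.
\item Let $f$ be either some $u_Y(x)$ or the label of an edge with endpoint
$x$. Then $f$ is supported in $B_M(Y_0,x)$, and $f=1$ unless $Y_0$ is
$4\kappa$-visible from $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
The \emph{height} of a vertex is its distance from $Y_0$. Orient the edges
outside $Y_0$ upwards. The edges of $Y_0$ are said to have \emph{level} $0$,
and for $n\ge1$ the edges from height $n\kappa$ to height $n\kappa+1$ have
\emph{level} $n$. Every edge that has no level receives the trivial label.

The \emph{generation} of a sheet $Y\neq Y_0$ is the least $n\ge0$ with
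$d(Y,Y_0)\le n\kappa$. If a sheet of generation at most $n$ contains an edge of
level $n+1$, then it contains the segment that descends from this edge to
height $n\kappa$. So lemma~\ref{overlap} gives:
\begin{itemize}
\item[$(*)$] an edge of level $n+1$ lies in at most one sheet of generation at
most $n$.
\end{itemize}
In each sheet $Y\neq Y_0$ choose a vertex $o_Y$ of least height. Since $H$
permutes these sheets freely, we can arrange that $o_{hY}=ho_Y$.

Put $\gamma=\beta$ on level $0$. Suppose that $\gamma$ has been defined on the
levels up to $n$, and hence on the whole subtree spanned by the vertices of
height at most $(n+1)\kappa$. For a sheet $Y$ of generation $n$ and a vertex
$x\in Y$, set
\[
u_Y(x)=\begin{cases}
\gamma[o_Y,x]&\text{if $x$ has height at most $(n+1)\kappa$,}\\
1&\text{otherwise.}
\end{cases}
\]
Let $e$ be an edge of level $n+1$, with lower endpoint $x$. If $e$ lies in a
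sheet $Y$ of generation $n$, which is then unique by $(*)$, set
$\gamma(e)=u_Y(x)^{-1}$. If not, set $\gamma(e)=1$. This completes the
recursion. It is $H$-equivariant at every stage, which gives (2).

By $(*)$, an edge of level $m+1$ that lies in a sheet of generation less than
$m$ lies in no sheet of generation $m$. Therefore:
\begin{itemize}
\item[$(**)$] in a sheet of generation $n$, all edges of level at least $n+2$
have trivial labels.
\end{itemize}
Now let $Y$ have generation $n$. The definitions give (1) for the edges of $Y$
up to and including those of level $n+1$, and $(**)$ gives it for the higher
ones.

To prove (3), suppose that $u_Y(x)\neq1$, and let $p$ be the vertex of $Y_0$
nearest to $x$. There are two possibilities.
\begin{itemize}
\item[(a)] The sheet $Y$ has generation $0$. Then $x$ has height at most
$\kappa$, and $u_Y(x)=\beta[o_Y,p]$. The path $[o_Y,p]$ lies in $Y\cap Y_0$, so
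its length is less than $\kappa$.
\item[(b)] The sheet $Y$ has generation $n\ge1$. Then $[o_Y,x]$ is an ascending
path that starts above height $(n-1)\kappa$ and ends at height at most
$(n+1)\kappa$. It follows that $u_Y(x)$ is the label of the edge of level $n$
on $[p,x]$, and that $x$ is within $\kappa$ of the top of that edge.
\end{itemize}
In case (a), the inclusion~\eqref{move} shows that $u_Y(x)$ is supported in
$B_M(Y_0,p)=B_M(Y_0,x)$. By (b), a non-trivial label of level $n+1\ge2$ is the
inverse of the label on the edge of level $n$ below it. The assertion about
supports now follows by induction on the level.

Let $y$ be the top of an edge of positive level with non-trivial label, and let
$P$ be the shortest path from $Y_0$ to $y$. We have just seen that every edge
of positive level on $P$ has a non-trivial label. Suppose that some sheet
contains a segment of $P$ of length greater than $3\kappa$. Let $n\kappa$ be
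the least multiple of $\kappa$ that occurs as a height on this segment. Then
the sheet has generation at most $n$, and the segment includes an edge of level
$n+2$, contrary to $(**)$. So $Y_0$ is $3\kappa$-visible from $y$. Finally, if
$f\neq1$ in (3), then $x$ either has height at most $\kappa$ or lies within
$\kappa$ of such a vertex $y$. In both cases $Y_0$ is $4\kappa$-visible
from~$x$.
\end{proof}

Lemma~\ref{disjoint} now allows us to multiply all the translates of $\gamma$
together.

\begin{theorem}\label{extension}
Let $H$ be a finitely generated malnormal subgroup of $F$. There is a finite
set $\Phi\subset H-\{1\}$ such that an action of $H$ on $\Can$ extends to $F$
whenever some point is moved by every element of $\Phi$. In particular, every
action with a free orbit extends.
\end{theorem}
\begin{proof}
We may assume that $H\neq1$. Put $M=5\kappa+2$, and let $\Phi$ be the set that
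proposition~\ref{graft} provides for $M+\kappa$. An action as in the statement
is then conjugate to $\rho_\beta$, where $\beta$ satisfies the hypothesis of
proposition~\ref{spread}. Let $\gamma$ and $u_Y$ be as in that proposition.

For a sheet $Z=gY_0$ and an oriented edge $e$ of $T$, put
\[
\gamma^Z(e)=g\,\gamma(g^{-1}e)\,g^{-1}.
\]
If $Z\neq Y_0$ and $x$ is a vertex of $Y_0$, put also
\[
u^Z(x)=g\,u_{g^{-1}Y_0}(g^{-1}x)\,g^{-1}.
\]
By $H$-equivariance, neither expression depends on the choice of $g$ in its
coset $gH$.

Let $e$ run from $x$ to $y$. By proposition~\ref{spread}(3) and~\eqref{move},
the homeomorphism $\gamma^Z(e)$ is supported in $B_{M-1}(Z,x)$, and is trivial
unless $Z$ is $(4\kappa+1)$-visible from $x$. When $e$ lies in $Y_0$, the same
is true of $u^Z(x)$ and $u^Z(y)$. Since $M-1=(4\kappa+1)+\kappa$,
lemma~\ref{disjoint} says that the shadows concerned are disjoint and form a
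null family. We therefore have homeomorphisms
\[
\alpha(e)=\prod_Z\gamma^Z(e),\qquad u(x)=\prod_{Z\neq Y_0}u^Z(x),
\]
defined for all edges $e$ of $T$ and all vertices $x$ of $Y_0$. Because
$\gamma^{gZ}(ge)=g\gamma^Z(e)g^{-1}$ for every $g\in F$, the labelling $\alpha$
is $F$-equivariant. Similarly, $u(hx)=hu(x)h^{-1}$ for every $h\in H$.

Suppose now that $e$ lies in $Y_0$. Then $\gamma^{Y_0}(e)=\beta(e)$, while
proposition~\ref{spread}(1) gives $\gamma^Z(e)=u^Z(x)^{-1}u^Z(y)$ for every
other sheet $Z$. Composing factor by factor, we find that
\[
\alpha(e)=u(x)^{-1}\beta(e)\,u(y).
\]
Hence, for all $h\in H$,
\[
\rho_\alpha(h)=u(o)^{-1}\beta[o,ho]\,u(ho)\,h=u(o)^{-1}\rho_\beta(h)\,u(o).
\]
The given action is thus conjugate to the restriction of the $F$-action
$\rho_\alpha$, and so it extends to $F$.
\end{proof}

\section{Universal words}\label{sec:words}
\noindent Theorem~\ref{extension} will account for the homeomorphisms of
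infinite order. A homeomorphism of finite order has no long orbits on which to
imitate the boundary action, so we need a different model.

\subsection{Induced actions}
Let $G$ be a countable group, and let a subgroup $K$ act on a Cantor set $X$.
The \emph{induced space} $\Omega=G\times_KX$ is the quotient of $G\times X$ by
the relation $(gk,x)\sim(g,kx)$, with $G$ acting on the first coordinate. It is
a disjoint union of copies $\Omega_q$ of $X$, indexed by $q\in G/K$. For
$A\subset G/K$, write $\Omega_A=\bigcup_{q\in A}\Omega_q$.

\begin{lemma}\label{compactify}
Let $\mathcal P$ be a countable collection of subsets of $G/K$. Then $G$ acts
on a Cantor set $\overline\Omega$ that contains the $G$-space $\Omega$ as a
dense open subset, in such a way that for each $A\in\mathcal P$ there is a
clopen set $\overline\Omega_A$ with $\overline\Omega_A\cap\Omega=\Omega_A$.
\end{lemma}
\begin{proof}
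Let $\mathcal A$ be the Boolean algebra of subsets of $\Omega$ generated by the
compact open sets and the translates of the sets $\Omega_A$ with
$A\in\mathcal P$. It is countable and $G$-invariant. Its members are clopen in
$\Omega$, so each non-empty member properly contains a non-empty compact open
set. Thus $\mathcal A$ is atomless, and its Stone space $\overline\Omega$ is a
Cantor set on which $G$ acts. The natural map $\Omega\to\overline\Omega$ is
equivariant and injective, and has dense image. It carries each $\Omega_q$
homeomorphically onto the corresponding clopen set. Take $\overline\Omega_A$ to
be the clopen set corresponding to $\Omega_A$.
\end{proof}

Since $\Omega$ is dense, any Boolean relation between clopen subsets of
$\overline\Omega$ can be checked on $\Omega$.

\subsection{Homeomorphisms of finite order}
Suppose that $w\in F$ is not a proper power. Fix $m\ge1$, let $N$ be the normal
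closure of $w^m$ in $F$, and put $K=\langle w\rangle N$. We use the following
form of the Identity Theorem.

\begin{theorem}[Lyndon~\cite{Lyn50}]\label{identity}
The group $N/[N,N]$ is free abelian. As $g$ runs over a set of representatives
for $F/K$, the classes of the elements $gw^mg^{-1}$ form a basis.
\end{theorem}

\begin{lemma}\label{character}
There is a homomorphism $\chi:K\to\Z$ such that $\chi(w)=1$ and
$\chi(gw^mg^{-1})=0$ for all $g\in F-K$. Apart from the fixed point $K$, every
orbit of $w$ on $F/K$ has exactly $m$ elements.
\end{lemma}
\begin{proof}
Let $\lambda:N\to\Z$ record the coefficient of the class of $w^m$ in the basis
of theorem~\ref{identity}. Conjugation permutes this basis as $F$ permutes
$F/K$, so $\lambda$ is invariant under conjugation by $K$. If $w^j\in N$, then
$m\lambda(w^j)=\lambda(w^{mj})=j$, and in particular $m$ divides $j$. It
follows that the formula
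\[
\chi(w^jn)=j+m\lambda(n)\qquad(j\in\Z,\ n\in N)
\]
gives a well-defined homomorphism with the stated values. Its kernel is
contained in $N$.

Certainly $w^m$ acts trivially on $F/K$. Suppose that $w^j$ fixes $gK\neq K$,
so that $k=g^{-1}w^jg$ lies in $K$. Then $m\chi(k)=j\chi(g^{-1}w^mg)=0$. Hence
$k\in N$, so $w^j\in N$ and $m$ divides $j$.
\end{proof}

\begin{proposition}\label{finite order}
If $w$ is not a proper power, then every element of finite order in
$\Homeo(\Can)$ is a value of $w$.
\end{proposition}
\begin{proof}
Let $f$ have finite order, and let $m$ be the largest size of one of its
orbits. Choose a point in an orbit of size $m$, and a clopen neighbourhood $U$
of it so small that $U,fU,\ldots,f^{m-1}U$ are disjoint and do not cover
$\Can$. By maximality of $m$, the map $f^m$ is the identity on $U$. Thus
\[
\Can=X\sqcup U\sqcup fU\sqcup\ldots\sqcup f^{m-1}U,
\]
where $X$ is an $f$-invariant Cantor set.

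Form $N$, $K$ and $\chi$ using this value of $m$. Since $F$ has rank at least
two, $F/N$ is infinite, and hence so is $F/K$. Let $k\in K$ act on $X$ as
$f^{\chi(k)}$, and put $\Omega=F\times_KX$. The fibre $X_0$ over the coset $K$
is a copy of $X$ on which $w$ acts as $f$. By lemma~\ref{character}, $w$
permutes the other fibres in cycles of length $m$. Moreover $w^m$ fixes them
pointwise, because $\chi(g^{-1}w^mg)=0$ for $g\notin K$.

Let $A\subset F/K$ contain one point from each orbit of $w$ other than $\{K\}$,
and apply lemma~\ref{compactify} with $\mathcal P=\{A\}$. We obtain an action
of $F$ on a Cantor set
\[
\overline\Omega=X_0\sqcup\overline\Omega_A\sqcup w\overline\Omega_A
\sqcup\ldots\sqcup w^{m-1}\overline\Omega_A .
\]
By density, $w^m$ is the identity on the non-empty clopen set
$\overline\Omega_A$. Choose a homeomorphism $\theta:\overline\Omega_A\to U$,
and extend it to $\overline\Omega$ by the rule $\theta(w^i\xi)=f^i\theta(\xi)$
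and the identification of $X_0$ with $X$. Transporting the action by $\theta$
gives a homomorphism $F\to\Homeo(\Can)$ that sends $w$ to $f$.
\end{proof}

\subsection{The classification}
For the negative statement, and again in the next section, we use the one-point
compactification $\Can_\infty$ of $\Z\times\Can$. This is a Cantor set.
Translation of the first coordinate defines a homeomorphism $\sigma$ of
$\Can_\infty$ whose only periodic point is the fixed point $\infty$.

\begin{theorem}\label{universal}
A word $w$ is universal for $\Homeo(\Can)$ if and only if it is not a proper
power.
\end{theorem}
\begin{proof}
Suppose that $w$ is not a proper power, so that $\langle w\rangle$ is
malnormal. By proposition~\ref{finite order}, we need only consider a
homeomorphism $f$ of infinite order. Let $\langle w\rangle$ act on $\Can$ by
$w\mapsto f$. The set $\Phi$ of theorem~\ref{extension} is contained in
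$\{w^j:0<|j|\le n\}$ for some $n$. Some point is moved by $f^{n!}$, and this
point is moved by every element of $\Phi$. So the action extends to $F$, and
$f$ is a value of $w$.

Conversely, let $n\ge2$, and consider the homeomorphism
$f(i,x)=(i+1,\sigma x)$ of the Cantor set $(\Z/n\Z)\times\Can_\infty$. Its
periodic points form a single orbit, of size $n$. An $n$th root of $f$ would
commute with $f$, so it would preserve this orbit and act on it as a power of
$f$. Its $n$th power would then fix the orbit pointwise, which $f$ does not.
Thus no $n$th power is universal.
\end{proof}

\section{The case of arbitrary subgroups}\label{sec:arbitrary}
\noindent The argument that rules out proper powers can be adapted to any
subgroup that is not malnormal. This supplies the remaining implication of
theorem~\ref{A}.

\begin{proposition}\label{converse}
If $H\subset F$ is not malnormal, then some action of $H$ on the Cantor set has
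a free orbit and does not extend to $F$.
\end{proposition}
\begin{proof}
Choose $g\in F-H$ and $h\in H-\{1\}$ with $g^{-1}hg\in H$. The centralizer
$C=\langle r\rangle$ of $h$ in $F$ is a maximal cyclic subgroup, and so is
malnormal. Write $C\cap H=\langle c\rangle$, where $c=r^n$ and $n\ge1$. Let
$K=\langle c^n\rangle$ act on $\Can_\infty$ by $c^n\mapsto\sigma$, and put
$\Omega=H\times_K\Can_\infty$. Let $z$ be the point $\infty$ in the fibre over
$K$. Its stabilizer is $K$, and $H$ acts freely on $\Omega-Hz$.

If $k\in H-\{1\}$ fixes two points $aK$ and $a'K$ of $H/K$, then
$a^{-1}a'\in C\cap H$, by malnormality of $C$. So $k$ fixes at most $n$ points
of $H/K$. The remaining points can be divided into three sets, each disjoint
from its image under $k$. Do this for every $k$, and apply
lemma~\ref{compactify} to the collection of all the resulting sets. For each
$k$, the three corresponding clopen sets cover all of $\overline\Omega$ except
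finitely many fibres, and $k$ fixes none of their points. Hence $H$ acts freely
on $\overline\Omega-Hz$.

Suppose that this action extends to $F$. A point $az$ with $a\in H$ is periodic
under $c$ exactly when $a\in C\cap H$. So the periodic points of $c$ form one
orbit, of size $n$. Since $c$ has an $n$th root, it follows as in
theorem~\ref{universal} that $n=1$, and so $K=C$. In particular $h$ fixes $z$.
The non-trivial element $g^{-1}hg$ of $H$ then fixes $g^{-1}z$, so $g^{-1}z=az$
for some $a\in H$. Therefore $(ga)^{-1}h(ga)\in C$, which forces
$ga\in C\subset H$. This contradicts the choice of $g$.
\end{proof}

One may also ask for which finitely generated subgroups $H$ \emph{every} action
on $\Can$ extends to $F$. Besides malnormality there is a second necessary
condition, the \emph{congruence extension property}: each normal subgroup of
$H$ must be the intersection of $H$ with a normal subgroup of $F$. It is
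necessary because every countable group acts faithfully on $\Can$.

The second condition does not follow from the first. For the subgroup
$\langle a,\,bab^{-1}cac^{-1}\rangle$ mentioned in the introduction, the graph
$H\backslash Y_0$ is a loop and a hexagon joined at a vertex. Off the diagonal,
its fibre product with itself is a forest with ten edges, so the subgroup is
malnormal (see~\cite{Sta}). But its second generator lies in the normal closure
in $F$ of the first.

Theorem~\ref{universal} shows that every action extends when $H$ is malnormal
and cyclic. We do not know whether malnormality and the congruence extension
property together suffice in higher rank.

\end{document}
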